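\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Almost automorphy of stable minimal sets and generic orbits for strongly monotone skew-product semiflows}
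\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far almost automorphy governs almost periodically forced strongly monotone systems when linear stability is not assumed. Under a standard compactness condition, and without any differentiability, we show that every minimal set either is almost automorphic, or is unstable from both sides and lies between two almost automorphic minimal sets. Hence every Lyapunov stable minimal set is almost automorphic, and every attractor contains an almost automorphic minimal set. For $C^1$ systems, the $\omega$-limit set of a generic point is almost automorphic whenever it is minimal. Without minimality, almost automorphy can be absent altogether: we construct a quasi-periodic strongly cooperative ODE with an open set of exponentially stable solutions whose $\omega$-limit sets contain no almost automorphic point.
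\vskip 2mm

\textbf{Keywords}: Almost automorphy; Monotone skew-product semiflow; Lyapunov stability; Generic dynamics; Quasi-periodic cooperative system.
\end{abstract}

\section{Introduction}

Almost automorphic functions go back to Bochner. Their dynamical meaning was found by Veech \cite{V65}: a minimal flow is almost automorphic exactly when it is an almost 1-1 extension of an almost periodic one. They cannot be avoided in differential equations with almost periodic coefficients, since even a scalar linear equation may have an almost automorphic solution and no almost periodic one (Johnson \cite{J81}). For scalar parabolic equations on an interval with separated boundary conditions, they account for all minimal dynamics. Indeed, Shen and Yi \cite{SY95a,SY95b} proved that every $\omega$-limit set of such an equation contains at most two minimal sets, each an almost 1-1 extension of the hull.

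For general strongly monotone systems no such statement holds for all orbits, because Smale's construction \cite{Sm76} places arbitrary dynamics on a repelling hypersurface. The theory is therefore concerned with stable sets and generic orbits. In the autonomous case, Hirsch \cite{H88} proved that generic orbits approach the set of equilibria. In the periodic case, every attractor contains a periodic orbit (Hirsch \cite{H85}), and stable limit sets were analyzed by Tak\'a\v{c} \cite{Ta92}. Generic orbits of smooth periodic systems converge to cycles (Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92}; see \cite{WY20} for the $C^1$ case).

Under almost periodic forcing, the basic result is the theorem of Shen and Yi \cite{SY98} that a \emph{linearly stable} minimal set with a flow extension is almost automorphic. They assumed $C^{1,\alpha}$-smoothness, and Wang and Yao \cite{WY21} reduced this to $C^1$. Other results start from uniform stability \cite{SY98,JZ05}, or from given sub- and super-equilibria \cite{NNO05}. It is also known from \cite{SY98} that generic orbits need not converge to almost automorphic motions.

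Linear stability restricts all invariant measures of a minimal set, whereas one minimal set can carry attracting and repelling measures at the same time. So the results above do not tell us whether the sets that orbits actually approach are almost automorphic. Two questions remain.
\begin{enumerate}
\item Must a minimal set be almost automorphic if it is merely Lyapunov stable, or if it merely attracts a non-meager set of points?
\item Does the generic orbit at least accumulate on an almost automorphic motion?
\end{enumerate}

In this paper we answer the first question affirmatively and the second negatively. Theorem \ref{thm:min} is an alternative for \emph{all} minimal sets, and requires neither differentiability nor a flow extension. It extends Hirsch's theorem on attractors to almost periodic forcing. Theorem \ref{thm:gen} concerns generic orbits of $C^1$ systems. It shows that the picture known for scalar parabolic equations persists, up to a finite cover, unless the $\omega$-limit set has invariant measures outside every finite union of minimal sets. Theorem \ref{thm:ex} shows that this exception does occur, on an open set of exponentially stable solutions of a cooperative ODE with two frequencies.

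Our approach replaces Lyapunov exponents by upper bounds. A small piece of a fiber of a minimal set $K$ lies below a single point. Whenever the orbit of that point comes close to a typical point of $K$, the whole piece is squeezed. We show that such squeezing forces almost automorphy. This step is a fiberwise relative of the theorem of Huang, Kolyada and Zhang \cite{HKZ18} that a minimal system is either thickly sensitive or almost automorphic. Smoothness is needed only to bound the number of sheets and to bring a generic orbit into order relation with $K$. There we use the cocycle over pairs of orbits and the growth control of \cite{WY20,WY21}.

The paper is arranged as follows. Section \ref{sec2} fixes the notation and collects preliminary facts. Section \ref{sec3} states the three theorems and proves the first two. Section \ref{sec4} contains the construction of the example.

\section{Notations and Preliminary Results}\label{sec2}

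All minimal flows below act on compact metric spaces and are written $(y,t)\mapsto y\cdot t$. Two points are (\emph{negatively}) \emph{proximal} if the distance between their orbits has infimum zero over $t\in\RR$ (over $t\le0$). A point $a$ is \emph{almost automorphic} if $a\cdot t_k\to a'$ implies $a'\cdot(-t_k)\to a$. The orbit closure of such a point is minimal, and is called an \emph{almost automorphic flow}.

An extension $Z\to Y$ of minimal flows is \emph{almost 1-1} if some fiber is a singleton, and \emph{distal} if no two distinct points of a fiber are proximal. A distal extension with finite fibers is an $N$-1 covering, and we call it a \emph{finite cover}. We write $Z\times_Y L$ for the set of pairs lying over the same point of $Y$. A subset $A$ of a flow \emph{collapses} if $\inf_{t\ge0}\diam(A\cdot t)=0$.

\begin{prop}\label{prop:td}
{\rm(i)} Let $S$ be an upper semicontinuous equivariant map from a minimal flow to the nonempty closed subsets of a compact flow. If $\inf\diam S=0$, then every value of $S$ collapses, and some value is a singleton.

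{\rm(ii)} Let $Z\to Y$ and $L\to Y$ be extensions of minimal flows, and suppose that no two distinct points of a fiber of $Z$ are negatively proximal. Then $Z\to Y$ is distal, and every point of $Z\times_YL$ lies in a minimal set.

{\rm(iii) (\cite{SS77,V65})} Finite covers of an almost periodic minimal flow, and inverse limits of them, are almost periodic. Their almost 1-1 extensions are almost automorphic.
\end{prop}

\begin{proof}
These facts are standard (see \cite{A88}). For (i), the set $\{\diam S<\epsilon\}$ is open and contains arbitrarily long orbit segments. So it is dense and meets every forward orbit, and Baire's theorem applies. For (ii), given $(\zeta,b)\in Z\times_YL$, take a minimal idempotent $v$ with $vb=b$ in the enveloping semigroup of negative times. Then $v\zeta$ lies in the fiber of $\zeta$ and is negatively proximal to $\zeta$. Thus $v$ fixes $(\zeta,b)$, which therefore lies in a minimal set. The case $L=Z$ gives distality.
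\end{proof}

Let $(Y,\RR)$ be a minimal flow. Let $X$ be a Banach space \emph{strongly ordered} by a closed convex cone $C$, that is, $C\cap(-C)=\{0\}$ and $\Int C\ne\emptyset$. Fix $\ee\in\Int C$. We consider a continuous skew-product semiflow
\[
\Pi_t(x,y)=(u(x,y,t),y\cdot t),\qquad (x,y)\in X\times Y,\quad t\ge0 .
\]
Let $p:X\times Y\to Y$ be the projection, and put $A_y=A\cap p^{-1}(y)$. The difference of two points $a,b$ of one fiber is regarded as a vector of $X$. We write $a\le b$, $a<b$, $a\ll b$ if $a,b$ lie in one fiber and $b-a$ belongs to $C$, $C\setminus\{0\}$, $\Int C$, respectively. Throughout, $\Pi$ is \emph{strongly order preserving}: $a<b$ implies $\Pi_ta\ll\Pi_tb$ for $t>0$.

For $O\subset X\times Y$ and for a compact set $A$, put
\[
W_T(O)=\overline{\bigcup_{t\ge T}\Pi_tO},\qquad \omega(O)=\bigcap_{T\ge0}W_T(O),\qquad J(A)=\bigcap_{O\supset A\text{ open}}\omega(O).
\]
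Thus $J(A)$ is the prolongational limit set of $A$. A nonempty compact set $A$ is \emph{Lyapunov stable} if every neighborhood of $A$ contains the forward orbit of some neighborhood of $A$. In that case $J(A)\subset A$. It is an \emph{attractor} if $A=\omega(O)$ for a bounded open $O\supset A$.

A \emph{minimal set} $K$ is a nonempty compact positively invariant set with no proper subset of the same kind. It satisfies $\Pi_tK=K$ and $p(K)=Y$. Let $\hK$ be the space of entire orbits $a:\RR\to K$, with the compact-open topology and the shift flow. This is a minimal flow extending $Y$, and $a\mapsto a(0)$ maps it onto $K$. If $K$ admits a flow extension, then $\hK$ is just $K$. For $A\subset\hK$ we write $A(t)=\{a(t):a\in A\}$.

\begin{defn}
A minimal set $K$ is \emph{almost automorphic over $Y$} if $\hK\to Y$ factors as $\hK\to Z\to Y$, where $\hK\to Z$ is almost 1-1 and $Z$ is an inverse limit of finite covers of $Y$. It is \emph{of finite type} if $Z$ can be taken to be a finite cover.
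\end{defn}

Finite type is the structure obtained in \cite{SY98,WY21} for linearly stable sets. If $Y$ is almost periodic, either property makes $\hK$ an almost automorphic flow, by Proposition \ref{prop:td}(iii). If $Y$ is a periodic orbit, a minimal set of finite type is a periodic orbit.

Let $K^\uparrow$ (resp.\ $K^\downarrow$) be the set of points that are $\ge$ (resp.\ $\le$) some point of $K$. Both sets are closed and positively invariant. For minimal sets $K,L$ we write $K\le L$ if $a\le b$ for some $a\in K$ and $b\in L$. By minimality this is equivalent to $L\subset K^\uparrow$, and also to $K\subset L^\downarrow$. We write $K<L$ if moreover $K\neq L$.

A point $a\in K$ is \emph{regular} if $y\mapsto K_y$ is continuous at $p(a)$ in the Hausdorff metric. This map is upper semicontinuous, so regular points exist. Since $\Pi_tK_y=K_{y\cdot t}$, they form a positively invariant, hence dense, subset of $K$. If $a$ is regular and $z\gg a$, then $z\in\Int K^\uparrow$. For sets with a flow extension, item (i) below is due to Shen and Yi \cite[Part II, Theorem 3.2]{SY98}.

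\begin{prop}\label{prop:order}
Let $K,L$ be minimal sets.

{\rm(i)} A regular point of $K$ is not ordered with any other point of $K$. Consequently, $\le$ is a partial order on minimal sets.

{\rm(ii)} Suppose that $A_k\subset\hK$, that $A_k(0)\le z_k$, and that $z_k\in X\times Y$ converges to a regular point of $K$. Then $\diam(A_k\cdot t_k)\to0$ for suitable $t_k\ge0$.

{\rm(iii)} If $K<L$, then
\[
R(K,L)=\{(a,b)\in\hK\times\hL:\ a(t)\le b(t)\text{ for all }t\}
\]
is compact and invariant, and projects onto both factors. On it, $b(0)-a(0)$ ranges over a compact subset of $\Int C$.
\end{prop}

\begin{proof}
(i) Otherwise, after moving forward in time, there are regular points $a\ll b$ in some $K_y$. By compactness we may take $b$ maximal in $K_y$. Let $\hat b\in\hK$ satisfy $\hat b(0)=b$. By minimality, $\hat b(-t_k)\to a$ for some $t_k\to+\infty$. By regularity, there are $b_k\in K$ in the fiber of $\hat b(-t_k)$ with $b_k\to b$. For large $k$ we get $b_k\gg\hat b(-t_k)$. Hence $\Pi_{t_k}b_k\gg b$, contradicting maximality. If $K\le L\le K$, a regular $a\in K$ satisfies $a\le b\le a'$ with $b\in L$ and $a'\in K$. Then $a=b$, and so $K=L$.

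(ii) By (i), $A_k(0)$ converges to the regular point. Hence $\diam A_k(t)\to0$ uniformly for $t$ in compact subsets of $[0,\infty)$. It suffices to let $t_k\to\infty$ slowly.

(iii) If $a(0)\le b(0)$, every $\omega$-limit point of $(a,b)$ lies in $R(K,L)$. So this set is nonempty, and its projections are onto by minimality. Since $K\cap L=\emptyset$, its elements satisfy $a(-1)<b(-1)$, whence $a(0)\ll b(0)$.
\end{proof}

We close this section with the form of exponential separation that we need.

\begin{prop}\label{prop:es}
Let $\mathcal T\subset\mathcal L(X)$ be a compact set of compact operators, each strongly positive (that is, mapping $C\setminus\{0\}$ into $\Int C$). There are $M\ge1$, $\gamma\in(0,1)$ and a continuous function $\varphi$ on $\mathcal T^{\mathbb Z}$ with the following properties. For $(T_k)\in\mathcal T^{\mathbb Z}$, let $T^{(n)}=T_{n-1}\cdots T_0$, and let $S_n$ be the $n$-th Birkhoff sum of $\varphi$ under the shift.

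{\rm(i)} $e^{S_n}\le\|T^{(n)}\|\le Me^{S_n}$ and $T^{(n)}\ee\ge M^{-1}\|T^{(n)}\|\,\ee$.

{\rm(ii)} If $T^{(n)}w\notin\pm\Int C$ for all $n$, then $\|T^{(n)}w\|\le M\gamma^n\|T^{(n)}\|\,\|w\|$.

{\rm(iii)} For every $\epsilon>0$ there are $\rho>0$ and $M'\ge1$ such that $\|T_k'-T_k\|\le\rho$ for $0\le k<n$ implies $\|T'^{(n)}\|\le M'e^{\epsilon n}\|T^{(n)}\|$.
\end{prop}

\begin{proof}
Apply the exponential separation theorem (\cite{PT93}; see \cite[Proposition 2.5]{WY21}) to the shift homeomorphism $\sigma$ of $\mathcal T^{\mathbb Z}$. It gives unit vectors $v\gg0$ and strictly positive functionals $l$, both depending continuously on the sequence, such that $T_0v=e^{\varphi}\,v\circ\sigma$. Moreover, $\|T^{(n)}w\|\le M_0\gamma^n\|T^{(n)}v\|\|w\|$ if $l(w)=0$, while $T^{(n)}w\in\pm\Int C$ for large $n$ if $l(w)\ne0$. By compactness, $l(v)$ is bounded away from zero, and $c\,\ee\le v\le c^{-1}\ee$ for some $c>0$. This gives (i) and (ii). For (iii), we may let the two sequences agree outside $[0,n)$, and then use (i) and the uniform continuity of $\varphi$. This is the ``internal growth control'' of \cite{WY21}.
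\end{proof}

\section{Main Results and Proofs}\label{sec3}

We always assume (H1)--(H3) below. Hypothesis (H4) is used only where stated.
\vskip 2mm

\noindent\textbf{(H1)} $(Y,\RR)$ is minimal, and $(X,C)$ is a strongly ordered Banach space.
\vskip 1mm

\noindent\textbf{(H2)} $\Pi$ is a continuous strongly order preserving skew-product semiflow on $X\times Y$.
\vskip 1mm

\noindent\textbf{(H3)} For every bounded $O\subset X\times Y$, the set $W_T(O)$ is compact for large $T$.
\vskip 1mm

\noindent\textbf{(H4)} For every $t>0$, the derivative $u_x(x,y,t)\in\mathcal L(X)$ exists, is strongly positive, and is continuous in $(x,y)$. For some $\tau>0$, all the operators $u_x(x,y,\tau)$ are compact.
\vskip 2mm

These hold, for example, for smooth dissipative cooperative irreducible ODEs, and for the usual dissipative scalar parabolic equations on bounded domains of any dimension. Under (H4), a minimal set $K$ is \emph{linearly stable} if $\limsup_{t\to\infty}t^{-1}\ln\|u_x(a,t)\|\le0$ for all $a\in K$.

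\begin{thm}\label{thm:min}
Assume {\rm(H1)--(H3)}, and let $K$ be any minimal set. Then either $K$ is almost automorphic over $Y$, or there are minimal sets $K^-<K<K^+$ such that:

{\rm(i)} $K^-$ and $K^+$ are of finite type;

{\rm(ii)} $K^\pm\subset J(K)$, whereas $K\cap J(K^\pm)=\emptyset$;

{\rm(iii)} every minimal set $L>K$ satisfies $L\ge K^+$, and every minimal set $L<K$ satisfies $L\le K^-$.

\noindent If {\rm(H4)} also holds, then ``almost automorphic over $Y$'' can be replaced by ``of finite type'', both here and in the next corollary.
\end{thm}

\begin{cor}\label{cor:stable}
Assume {\rm(H1)--(H3)}.

{\rm(i)} Every Lyapunov stable compact set contains a minimal set which is almost automorphic over $Y$. In particular, every Lyapunov stable minimal set is almost automorphic over $Y$.

{\rm(ii)} Every attractor contains a minimal set of finite type.

{\rm(iii)} If the $\omega$-limit set of a point is Lyapunov stable, then it contains at most two minimal sets, and each is almost automorphic over $Y$.
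\end{cor}

\begin{thm}\label{thm:gen}
Assume {\rm(H1)--(H4)}. There is a residual set $\cG\subset X\times Y$ such that every $z\in\cG$ satisfies at least one of the following:

{\rm(a)} $\omega(z)$ contains at most two minimal sets, and each is of finite type. If there are two, they are ordered.

{\rm(b)} The minimal subsets of $\omega(z)$ are pairwise unordered, none is linearly stable, and no finite union of them carries all invariant probability measures on $\omega(z)$.

\noindent In particular, if $z\in\cG$ and $\omega(z)$ is minimal, then $\omega(z)$ is of finite type.
\end{thm}

Thus, over an almost periodic base, all the minimal sets that fail to be almost automorphic together attract only a meager set of points. Alternative (b), however, cannot be removed.

\begin{thm}\label{thm:ex}
Let $\alpha=(\sqrt5-1)/2$, and let $Y=\TT^2$ with $y\cdot t=y+t(1,\alpha)$. There is a continuous map $f:\TT^2\times\RR^{12}\to\RR^{12}$ such that $f(y\cdot t,x)$ is $C^\infty$ in $(t,x)$, $\partial f_i/\partial x_j\ge\frac12$ for $i\ne j$, and the system
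\[
\dot x=f(y\cdot t,x)
\]
is dissipative, satisfies {\rm(H1)--(H4)}, and has the following property. There are a nonempty open set $V\subset\RR^{12}$ and $C_0>0$ such that, for all $x,x'\in V$ and $y\in\{0\}\times\TT$,

{\rm(i)} $\|u(x,y,t)-u(x',y,t)\|\le C_0e^{-t}\|x-x'\|$ for $t\ge0$;

{\rm(ii)} $\omega(x,y)$ contains no almost automorphic point.

\noindent In particular, {\rm(ii)} holds on an open subset of $\RR^{12}\times\TT^2$ that meets every fiber.
\end{thm}

Theorem \ref{thm:ex} is proved in Section \ref{sec4}. The other results rest on four propositions, the first of which makes no use of the order.

For $\eta>0$, let $\cF_\eta$ be the family of nonempty closed subsets of fibers of $\hK\to Y$ with diameter at most $\eta$. Let $\cQ_\eta$ consist of all Hausdorff limits of sequences $A_k\cdot t_k$ with $A_k\in\cF_\eta$ and $t_k\to+\infty$. Put $\cQ=\bigcap_{\eta>0}\cQ_\eta$. The families $\cQ_\eta$ and $\cQ$ are compact and invariant under the flow.

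\begin{prop}\label{prop:collapse}
If every member of $\cQ$ collapses, then $\hK\to Y$ is the composition of an almost 1-1 extension $\phi:\hK\to Z$ and a distal extension $Z\to Y$. If every member of some $\cQ_\eta$ collapses, then $K$ is of finite type.
\end{prop}

\begin{proof}
The relation $E=\{(a,a'):\{a,a'\}\in\cQ\}$ is closed, invariant, reflexive and symmetric. Its pairs are proximal, so every minimal subset of $E$ lies in the diagonal.

Let $a_1,\dots,a_m$ satisfy $(a_i,a_{i+1})\in E$ for all $i$. The $\alpha$-limit set of $(a_1,\dots,a_m)$ contains a minimal set, which must lie in the diagonal of $\hK^m$. So the diameter of $\{a_1,\dots,a_m\}\cdot t$ tends to zero along a sequence $t\to-\infty$. Hence every nonempty subset of $\{a_1,\dots,a_m\}$ belongs to $\cQ$. It follows that $E$ is an equivalence relation. Each class is a Hausdorff limit of its finite subsets, so it belongs to $\cQ$ and collapses. By Proposition \ref{prop:td}(i), the quotient map $\phi:\hK\to Z=\hK/E$ is almost 1-1.

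Suppose that $\phi(a)$ and $\phi(a')$ lie over the same point of $Y$ and are negatively proximal. Then the $\alpha$-limit set of $(a,a')$ meets $E$, and hence meets the diagonal. So $(a,a')\in E$. By Proposition \ref{prop:td}(ii), $Z\to Y$ is distal.

Finally, suppose that all members of $\cQ_\eta$ collapse. Then any two points of a fiber at distance at most $\eta$ are proximal, and so have the same image in $Z$. Thus $Z\to Y$ has finite fibers.
\end{proof}

The second proposition contains everything that we need from smoothness. Under (H4), put $F=\Pi_\tau$ and $\Lambda_n(a)=\|u_x(a,n\tau)\|$.

\begin{prop}\label{prop:smooth}
Assume {\rm(H4)}, and let $W$ be compact and positively invariant. There are $\epsilon,c>0$ and $H_0\ge1$ with the following properties, where a point $a\in W$ is called \emph{$H$-tempered} if $\Lambda_n(a)\le He^{\epsilon n}$ for all $n\ge0$.

{\rm(i)} For each $H\ge1$ there is $\delta(H)>0$ as follows. Let $a\ll a'$ and $b$ lie in one fiber of $W$, let $\|a-b\|<\delta(H)$, and let $a$ or $b$ be $H$-tempered. Then $F^na\ll F^nb$ or $F^nb\ll F^na'$ for some $n$.

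{\rm(ii)} Let $g:[0,1]\to W_y$ be a $C^1$ curve with $g'\gg0$. Then, for some $s\in(0,1)$, the set of $n$ for which $F^ng(s)$ is $H_0$-tempered has lower density at least $c$.
\end{prop}

\begin{proof}
For $a,b$ in one fiber of $W$, let $T_{a,b}=\int_0^1u_x(sa+(1-s)b,\tau)\,ds$. These operators form a set $\mathcal T$ as in Proposition \ref{prop:es}. Choose $\epsilon>0$ with $\gamma e^{2\epsilon}<1$. The product $T^{(n)}_{a,b}$ along the pairs $(F^ka,F^kb)$ satisfies
\[
T^{(n)}_{a,b}(a-b)=F^na-F^nb,\qquad \|T^{(n)}_{a,a}\|=\Lambda_n(a).
\]
By Proposition \ref{prop:es}(iii), there is $\delta_1>0$ such that $\|F^ka-F^kb\|\le\delta_1$ for $0\le k<n$ implies
\begin{equation}\label{eq:compare}
(M'e^{\epsilon n})^{-1}\Lambda_n(a)\le\|T^{(n)}_{a,b}\|\le M'e^{\epsilon n}\min\{\Lambda_n(a),\Lambda_n(b)\}.
\end{equation}

(i) Put $\delta(H)=\delta_1/(MM'H)$. If $F^na$ and $F^nb$ are strongly ordered for some $n$, we are done. Otherwise, Proposition \ref{prop:es}(ii) and \eqref{eq:compare} give, by induction on $n$,
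\begin{equation}\label{eq:asym}
\|F^na-F^nb\|\le MM'(\gamma e^\epsilon)^n\min\{\Lambda_n(a),\Lambda_n(b)\}\|a-b\|\le(\gamma e^{2\epsilon})^n\delta_1 .
\end{equation}
By Proposition \ref{prop:es}(i), $F^na'-F^na\ge c_1\|F^na'-F^na\|\,\ee$ for some $c_1>0$. So if $\|F^na'-F^na\|\not\to0$, then \eqref{eq:asym} gives $F^nb\ll F^na'$ for some $n$. If instead $\|F^na'-F^na\|\to0$, apply Proposition \ref{prop:es}(i) and \eqref{eq:compare} to the pair $(F^{n_0}a,F^{n_0}a')$ with $n_0$ large. For $n\ge n_0$ this yields
\[
F^na'-F^na\ge c_2e^{-\epsilon n}\Lambda_{n-n_0}(F^{n_0}a)\,\ee\ge c_3e^{-\epsilon n}\Lambda_n(a)\,\ee
\]
with $c_2,c_3>0$. By \eqref{eq:asym}, $\|F^na-F^nb\|=o(e^{-\epsilon n}\Lambda_n(a))$. Hence again $F^nb\ll F^na'$ for large $n$.

(ii) By Proposition \ref{prop:es}(i), for some $c_4>0$,
\[
F^ng(1)-F^ng(0)\ge c_4\Big(\int_0^1\Lambda_n(g(s))\,ds\Big)\ee .
\]
Applying a nonzero positive functional, we see that these integrals are bounded in $n$. Hence $\sum_n n^{-2}\Lambda_n(g(s))<\infty$ for almost every $s$. Fix such an $s\in(0,1)$.

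We now use Pliss's argument. Let $S_n$ be the Birkhoff sums for the sequence of derivatives along the orbit of $g(s)$, and put $m_n=\max_{k\ge n}(S_k-\epsilon k)$. Then $m_0\ge0$, and $m_n\le-\epsilon n/2$ for large $n$. Also $0\le m_n-m_{n+1}\le\|\varphi\|_\infty+\epsilon$. So the set of $n$ with $m_n>m_{n+1}$ has lower density at least $c=\epsilon/(2\|\varphi\|_\infty+2\epsilon)$. For such $n$ we have $S_{n+k}-S_n\le\epsilon k$ for all $k\geq 0$. Thus $F^ng(s)$ is $H_0$-tempered with $H_0=M$.
\end{proof}

We say that an open set $O$ \emph{rises above} $K$ if $\Pi_tz\gg a$ for some $z\in O$, $t\ge0$ and $a\in K$. Reversing the order defines \emph{sinks below}. The next criterion is the main step of the paper.

\begin{prop}\label{prop:crit}
Let $O_1\supset O_2\supset\cdots$ be bounded open sets, each rising above the minimal set $K$. Suppose that $\bigcap_n\omega(O_n)$ contains no minimal set $L>K$. Then $K$ is almost automorphic over $Y$. It is of finite type if some $\omega(O_n)$ contains no minimal set $L>K$, and also if {\rm(H4)} holds. The same is true with the order reversed.
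\end{prop}

\begin{proof}
\emph{Step 1: squeezing.} Put $W_n=\omega(O_n)\cap K^\uparrow$. Choose $(x,y)\in O_n$ and $t\ge0$ such that $\Pi_t(x,y)$ is strongly above a point of $K$. The set
\[
U=\{a\in\hK:\ a(0)\ll\Pi_t(x,y')\text{ for some }y'\text{ with }(x,y')\in O_n\}
\]
is nonempty and open, and $y'=p(a(0))\cdot(-t)$ is determined by the fiber of $a$. By minimality, finitely many sets $U\cdot(-s_j)$ with $s_j\ge0$ cover $\hK$. Let $\eta_n$ be smaller than a Lebesgue number of this cover. For every $A\in\cF_{\eta_n}$, one of the sets $A(s_j)$ has an upper bound in $\Pi_tO_n$. By monotonicity and (H3), it follows that
\[
A(0)\text{ has an upper bound in }W_n\quad\text{for every }A\in\cQ_{\eta_n}.
\]
So, for $A\in\cQ$, the set $A(0)$ has an upper bound $z$ in $W_\infty=\bigcap_nW_n$. The only minimal subset of $W_\infty$ is $K$. Hence the orbit of $z$ accumulates at a regular point of $K$, and $A$ collapses by Proposition \ref{prop:order}(ii). Proposition \ref{prop:collapse} now gives an almost 1-1 extension $\phi:\hK\to Z$ with $Z\to Y$ distal.

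If $K$ is the only minimal subset of some $W_n$, the same argument applies to $\cQ_{\eta_n}$, and $K$ is of finite type. So we assume from now on that each $W_n$ contains a minimal set $L_n>K$.

\emph{Step 2: small clopen sets.} Let $\Gamma_n\subset Z\times_Y\hL_n$ be the image of $R(K,L_n)$ under $\phi\times\mathrm{id}$. It is compact and invariant. Put $\Gamma_n(b)=\{\zeta:(\zeta,b)\in\Gamma_n\}$.

Every Hausdorff limit point of the sequence $(L_n)$ is a compact positively invariant subset of $W_\infty$, and so contains $K$. Hence there are $b_n\in\hL_n$ such that $b_n(0)$ converges to a regular point of $K$. Proposition \ref{prop:order}(ii) gives
\begin{equation}\label{eq:small}
\inf_{b\in\hL_n}\diam\Gamma_n(b)\to0\qquad(n\to\infty).
\end{equation}
Next, for $a\in\hK$ and $b\in\hL_n$,
\begin{equation}\label{eq:once}
a(t)\le b(t)\text{ for some }t\quad\Longrightarrow\quad(\phi(a),b)\in\Gamma_n .
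\end{equation}
Indeed, the $\omega$-limit set of $(\phi(a),b)$ lies in $\Gamma_n$, and it contains $(\phi(a),b)$ by Proposition \ref{prop:td}(ii).

We claim that $\Gamma_n$ is open in $Z\times_Y\hL_n$. Let $(\zeta,b)\in\Gamma_n$. The set $\phi^{-1}(\zeta)$ collapses. So, by Proposition \ref{prop:order}(iii), there is $t$ such that $a(t)\ll b(t)$ for \emph{all} $a\in\phi^{-1}(\zeta)$. This condition is open in $(\zeta,b)$, because $\phi^{-1}$ is upper semicontinuous. The claim follows from \eqref{eq:once}.

\emph{Step 3: finite covers.} For $\zeta,\zeta'$ in one fiber of $Z$, write $\zeta\sim_n\zeta'$ if they belong to exactly the same sets $\Gamma_n(b)$. This is an invariant equivalence relation. Since $\Gamma_n$ is clopen, the triples $(\zeta,\zeta',b)$ over one point of $Y$ for which exactly one of $\zeta,\zeta'$ lies in $\Gamma_n(b)$ form a compact set. Hence $\sim_n$ is open in $Z\times_YZ$.

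Each fiber $Z_y$ therefore has a finite number $N(y)$ of classes, and these are compact. They have disjoint open neighborhoods $V_j\subset Z$ such that any two points of $V_j$ in a common fiber are equivalent. For $y'$ near $y$, the $V_j$ cover $Z_{y'}$, and so $N(y')\le N(y)$. As $N$ is invariant and $Y$ is minimal, $N$ is constant. The classes over $y'$ are then exactly the sets $V_j\cap Z_{y'}$. Thus $Z_n=Z/{\sim_n}$ is a finite cover of $Y$.

The image $Z_\infty$ of $Z$ in $\prod_nZ_n$ is the inverse limit of its images in $Z_1\times\dots\times Z_n$, which are finite covers of $Y$. Each $\Gamma_n(b)$ is a nonempty union of $\sim_n$-classes. So, by \eqref{eq:small} and Proposition \ref{prop:td}(i), the extension $Z\to Z_\infty$ is almost 1-1 and its fibers collapse. Being also distal, it is an isomorphism. Hence $K$ is almost automorphic over $Y$.

\emph{Step 4: finiteness under {\rm(H4)}.} Choose a ball $B\subset X$ with $W_1\subset B\times Y$. Apply Proposition \ref{prop:smooth} to $W=W_T(B\times Y)$ with $T$ large, and cover $W$ by $m$ sets of diameter less than $\delta(H_0)$. Suppose that some fiber of $Z$ contains distinct points $\zeta_1,\dots,\zeta_N$ with $Nc>m$.

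By distality, the orbits of these points stay a positive distance apart. By \eqref{eq:small}, upper semicontinuity and the minimality of $\hL_n$, we can fix $n$ such that no $\Gamma_n(b)$ contains two of them. Choose $(a_i,b_i)\in R(K,L_n)$ with $\phi(a_i)=\zeta_i$. Let $z_i$ be the point given by Proposition \ref{prop:smooth}(ii) on the curve $s\mapsto\Pi_T((1-s)a_i(0)+sb_i(0))$. Then $a_i(T)\ll z_i\ll b_i(T)$.

Since $Nc>m$, there is $k$ for which more than $m$ of the points $F^kz_i$ are $H_0$-tempered. Two of them, $F^kz_i$ and $F^kz_j$, are at distance less than $\delta(H_0)$. By Proposition \ref{prop:smooth}(i), for some $t$ we have $a_i(t)\le b_j(t)$ or $a_j(t)\le b_i(t)$. By \eqref{eq:once}, one of $\Gamma_n(b_j)$ and $\Gamma_n(b_i)$ contains both $\zeta_i$ and $\zeta_j$. This contradiction shows that $Z\to Y$ has finite fibers.
\end{proof}

\begin{prop}\label{prop:pair}
Let $K<L$ be minimal sets.

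{\rm(i)} $L$ has a bounded open neighborhood $O$ with $\omega(O)\subset K^\uparrow$, such that $\omega(O)$ can meet $K$ only if $K$ is of finite type. The same holds with the order reversed and $K,L$ interchanged.

{\rm(ii)} If $K\cup L\subset\omega(z)$, then $K$ and $L$ are of finite type, and $\omega(z)$ contains no other minimal set.
\end{prop}

\begin{proof}
(i) Put $S(b)=\{a:(a,b)\in R(K,L)\}$. Choose $\rho>0$ such that, for all $(a,b)\in R(K,L)$, the ball of radius $\rho$ about $b(0)-a(0)$ lies in $C$. A regular point of $L$ has an open neighborhood $V$ in which every point $z$ is within $\rho$ of $L_{p(z)}$. For such $z$ we have $S(b)(0)\le z$ for some $b\in\hL$. Let $O$ be a bounded open neighborhood of $L$ all of whose points enter $V$ within a fixed time. Since $S$ is equivariant, every point of $\omega(O)$ is a limit of points $z_k$ with $S(b_k)(0)\le z_k$. In particular, $\omega(O)\subset K^\uparrow$.

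If $\omega(O)$ meets $K$, then it contains a regular point of $K$. Proposition \ref{prop:order}(ii) gives $\inf\diam S=0$, so every $S(b)$ collapses by Proposition \ref{prop:td}(i). For small $\eta$, every $A\in\cF_\eta$ has $\diam A(0)<\rho$, and hence satisfies $A(0)\le b(0)$ for some $b\in\hL$. Passing to limits, each member of $\cQ_\eta$ is contained in some $S(b)$. By Proposition \ref{prop:collapse}, $K$ is of finite type.

(ii) The orbit of $z$ enters both neighborhoods given by (i). Hence $K$ and $L$ are of finite type, and $\omega(z)\subset K^\uparrow\cap L^\downarrow$. A third minimal set $L'\subset\omega(z)$ would satisfy $K<L'<L$. The same argument for the pair $K<L'$ would then give $L\le L'$, which is impossible.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:min}]
Suppose that $K$ is not almost automorphic over $Y$, or that (H4) holds and $K$ is not of finite type. Every neighborhood of $K$ rises above $K$. By Proposition \ref{prop:crit}, $J(K)$ therefore contains a minimal set $K^+>K$. If $L>K$ is minimal, then $J(K)\subset L^\downarrow$ by Proposition \ref{prop:pair}(i), and so $K^+\le L$.

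Let $O$ be the neighborhood of $K^+$ given by Proposition \ref{prop:pair}(i) for the pair $K<K^+$. As $K$ is not of finite type, $\omega(O)\subset K^\uparrow\setminus K$. In particular, $K\cap J(K^+)=\emptyset$. Moreover, every minimal set $L\subset\omega(O)$ satisfies $L>K$, and hence $L\ge K^+$. So $O$ sinks below $K^+$, while $\omega(O)$ contains no minimal set $L<K^+$. By the order-reversed Proposition \ref{prop:crit} with $O_n=O$, the set $K^+$ is of finite type. The construction of $K^-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
(i) Let $A$ be Lyapunov stable, and let $K\subset A$ be minimal. Since $J(K)\subset A$, either $K$ or $K^+$ is as required.

(ii) Let $A=\omega(O)$ be an attractor. For a chain of minimal sets $K_i\subset A$, the intersection of the sets $A\cap K_i^\uparrow$ contains a minimal set. By Zorn's lemma, some $K$ is maximal for $\le$ among the minimal subsets of $A$. Apply Proposition \ref{prop:crit} with $O_n=O$.

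(iii) Let $A=\omega(z)$ be Lyapunov stable. By Proposition \ref{prop:pair}(ii), we may assume that its minimal subsets are pairwise unordered. Each of them is then almost automorphic over $Y$, by Theorem \ref{thm:min}. Let $K,L\subset A$ be minimal. The orbit of $z$ accumulates at a regular point of $K$. So there are $t_k\to\infty$ and $\epsilon_k\downarrow0$ with $z_k=\Pi_{t_k}z+\epsilon_k\ee\in K^\uparrow$. Each $\omega(z_k)$ meets $K^\uparrow\cap L^\uparrow$, and by stability so does $A$. Thus some minimal subset of $A$ is $\ge K$ and $\ge L$. Hence $K=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We define $\cG$ by the usual semicontinuity argument. By (H3), all the sets $J(z)$ lie in one $\sigma$-compact set. Take a countable family of open balls $V$ that contains a neighborhood base at each point of this set. Put $A_{V,k}=\bigcup_{t\ge k}\Pi_t^{-1}V$ and $D_V=\bigcap_{k\in\mathbb N}\overline{A_{V,k}}$. Let $\cG$ be the complement of the union of the nowhere dense sets $\partial A_{V,k}$ and $\partial D_V$.

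If $z\in\cG$ and $V$ meets $J(z)$, then $z\in\Int D_V$. Hence $\omega(z')$ meets $\overline V$ for every $z'\in\cG$ near $z$. Therefore, for $z\in\cG$,
\begin{equation}\label{eq:generic}
J(z)=\omega(z),\qquad\text{and}\qquad\omega(z)\subset\overline{\textstyle\bigcup_k\omega(z_k)}\ \text{ whenever }\cG\ni z_k\to z .
\end{equation}

Fix $z\in\cG$ for which (b) fails, and put $\Omega=\omega(z)$. By Proposition \ref{prop:pair}(ii), we may assume that the minimal subsets of $\Omega$ are pairwise unordered. Let $O_k=U_k\times B_k$ be a decreasing base of bounded open neighborhoods of $z$. By \eqref{eq:generic}, $\bigcap_k\omega(O_k)=\Omega$.

We \emph{claim} that \emph{there is a minimal set $K\subset\Omega$ such that either all $O_k$ rise above $K$, or all $O_k$ sink below $K$.}

Let us first deduce (a) from the claim, say in the first case. By Proposition \ref{prop:crit}, $K$ is of finite type. Suppose that $\Pi_t(x,y)\gg a\in K$ with $(x,y)\in O_k$. Moving $a$ and $y$ slightly, we may take $a$ regular, so that $\Pi_t(x,y)\in\Int K^\uparrow$. Since $\cG$ is dense, there is $z_k\in\cG\cap O_k$ with $\omega(z_k)\subset K^\uparrow$. By \eqref{eq:generic}, $\Omega\subset K^\uparrow$. So $K$ is the only minimal subset of $\Omega$, and (a) holds.

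To prove the claim, apply Proposition \ref{prop:smooth} to $W=W_T(O_1)$ with $T$ large. Since (b) fails, there are two cases.

\emph{Case 1: $\Omega$ contains a linearly stable minimal set $K$.} Each $b\in K$ satisfies $\Lambda_n(b)<e^{\epsilon n}$ for some $n\ge1$. By compactness and submultiplicativity, all points of $K$ are $H$-tempered for one $H$. The orbit of $z$ accumulates at a regular point of $K$. So there is $t\ge T$ such that $a=\Pi_tz$ is within $\delta(H)$ of some $b\in K$ in the same fiber. Apply Proposition \ref{prop:smooth}(i) with $a'=\Pi_tz'$, where $z\ll z'\in O_k$. It shows that $O_k$ sinks below or rises above $K$. As the $O_k$ decrease, the claim follows.

\emph{Case 2: a finite union $K^*\subset\Omega$ of minimal sets carries all invariant measures on $\Omega$.} Then $K^*$ also carries every $F$-invariant probability measure $\mu$ on $\Omega$. Indeed, $\tau^{-1}\int_0^\tau(\Pi_t)_*\mu\,dt$ is invariant, and $\Pi_t^{-1}K^*\subset F^{-1}K^*$ for $0\le t\le\tau$.

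Let $\nu$ be an ergodic measure for the map $y\mapsto y\cdot\tau$. By Lusin's theorem, there is a compact set $Y'\subset Y$ with $\nu(Y')>1-c/3$ such that the restriction of $y\mapsto K^*_y$ to $Y'$ is continuous. The set
\[
G=\{a\in W:\ p(a)\in Y',\ \dist(a,K^*_{p(a)})\ge\delta(H_0)\}
\]
is compact and disjoint from $K^*$. For large $k$, every $F$-invariant probability measure on $\omega(O_k)$ gives $G$ mass less than $c/3$. Otherwise a weak limit of such measures would live on $\Omega$ and charge $G$. Consequently, every $F$-orbit that starts in some $\Pi_tO_k$ visits $G$ with upper density at most $c/3$.

Since $Y$ is minimal, there is $t\ge T$ with $\nu(B_k\cdot t)>0$. By the ergodic theorem, we can choose $y\in B_k$ such that $y\cdot(t+n\tau)\in Y'$ for a set of $n$ of density greater than $1-c/3$. Take a segment $\{x+s\rho\ee:0\le s\le1\}\subset U_k$ with $\rho>0$, and put $g(s)=\Pi_t(x+s\rho\ee,y)$. By Proposition \ref{prop:smooth}(ii), there are $s<1$ and $n$ such that $a=F^ng(s)$ is $H_0$-tempered, lies over $Y'$, and is not in $G$. So $a$ is within $\delta(H_0)$ of a point $b\in K^*$ in its fiber. Proposition \ref{prop:smooth}(i), with $a'=F^ng(1)$, shows that $O_k$ sinks below or rises above one of the finitely many minimal sets in $K^*$. The claim follows by the pigeonhole principle.
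\end{proof}

\section{Stable Orbits without Almost Automorphic Limit Points}\label{sec4}

We now prove Theorem \ref{thm:ex}. We first build a non-monotone system with a zone of very strong contraction. All orbits from a certain open set spend a positive fraction of their time in this zone, yet no minimal set meets it. Outside the zone, the dynamics has no almost automorphic minimal set. At the end we embed this system into a cooperative one.

The mechanism is as follows. Each close return of the base to a fixed phase throws the orbit out of the zone for a long time. However, an orbit whose ``label'' $\xi$ is small is recalled at once, and its label is raised. For a while it then meets only short throws. A weak perturbation lowers its label again before a longer throw arrives.

\subsection*{The forcing}

For $\theta\in\TT=\RR/\mathbb Z$, let $|\theta|$ be its distance to $0$, and put $n(\theta)=|\theta|^{-1/2}\in(1,\infty]$. Times are integers for the moment, and we write $\theta_t=\theta_0+t\alpha$ and $n_t=n(\theta_t)$. Since $|k\alpha|\ge1/(3k)$ for $k\ge1$,
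\begin{equation}\label{eq:sep}
|s-s'|\ge\tfrac16\min\{n_s,n_{s'}\}^2\qquad(s\ne s').
\end{equation}
Let $N=10^4$. Call $s$ an \emph{event} if $n_s>N$. An event $s$ is \emph{open at $t$} if $0<t-s<n_s+1$. By \eqref{eq:sep},
\begin{equation}\label{eq:nest}
\text{if $s'$ is open at an event $s$, then }\ n_{s'}\ge n_s^2/7\ge2n_s .
\end{equation}

Choose a continuous $h:\TT\to[0,1]$ with $h=0$ where $n\le N$, and $h=1$ where $n\ge2N$. Put
\[
\psi_k=h\cdot(1-k/n)_+\quad(k\ge0),\qquad \Psi^s_t=\sum_{s<v\le t}\psi_{t-v}(\theta_v),
\]
\[
b(\theta)=h(\theta)-\sum_{k\ge1}(\psi_{k-1}-\psi_k)(\theta-k\alpha).
\]
In the series for $b(\theta_t)$, the term with $k=t-s$ lies in $[0,1/n_s]$, and it vanishes unless $s$ is open at $t$. By \eqref{eq:nest}, the terms with $k>k_0$ add up to at most $2/k_0$. Hence $b$ is continuous. Moreover,
\begin{align}
b(\theta_t)&\le\Psi^s_t-\Psi^s_{t-1}&&(t>s),\label{eq:bup}\\
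\sum_{t=s}^{s+k}b(\theta_t)&\ge0.99-k/n_s&&(n_s\ge2N,\ 0\le k\le n_s).\label{eq:blow}
\end{align}
For \eqref{eq:bup}, drop the terms coming from events $\le s$. In \eqref{eq:blow}, the event $s$ contributes $1-k/n_s$, and each later event contributes a nonnegative amount. By \eqref{eq:nest}, the earlier events subtract at most $14(k+1)/n_s^2<0.01$.

Let $s$ be an event and $1\le j\le n_s$. Then
\begin{equation}\label{eq:rare}
n_v\le\sqrt{6j}\ \text{ for }v\in(s,s+j],\qquad \#\{t\in(s,s+j]:\Psi^s_t>0\}\le j/100 .
\end{equation}
The first assertion follows from \eqref{eq:sep}. For the second, consider the events $v\in(s,s+j]$ with $2^lN<n_v\le2^{l+1}N$. They are at distance at least $4^lN^2/6$ from each other and from $s$, and each affects at most $2^{l+2}N$ times $t$. Summing over $l\ge0$ gives at most $48j/N$ times.

Fix a Fibonacci number $q_0\ge10^{10}$, and let $q$ range over the Fibonacci numbers $\ge q_0$. Recall that $|q\alpha|\le1/q$. If $n_s\ge19q$ and $v=s+q$, then $|\theta_v|\le2/q$. With \eqref{eq:rare} and \eqref{eq:nest}, this gives
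\begin{equation}\label{eq:gate}
2N\le\sqrt{q/2}\le n_v\le\sqrt{6q},\qquad\text{and no event in $(s,v)$ is open at $v$.}
\end{equation}
In particular, $\Psi^s_t=\psi_{t-v}(\theta_v)+\Psi^v_t$ for $t\ge v$.

Choose continuous functions $g_q,E:\TT\to[0,1]$ as follows. We require $g_q=1$ where $20q\le n\le40q$, and $g_q=0$ unless $19q<n<41q$. We require $E=0$ where $n\le20q_0$, and $E=1$ where $n\ge21q_0$. Define
\begin{equation}\label{eq:kappa}
\kappa(\theta_t)=\sup\big\{30\,q^{-1/2}g_q(\theta_s)\,(1-100\Psi^{s+q}_t)_+:\ q\ge q_0,\ q\le t-s\le2q\big\}.
\end{equation}
For each $q$ there are finitely many terms, each a continuous function of $\theta_t$ bounded by $30q^{-1/2}$. So $\kappa$ is continuous, and $0\le\kappa<10^{-3}$.

\subsection*{A system in $\RR^6$}

Let $\zeta=(r,\xi,w)\in\RR\times\RR\times\mathbb C^2=\RR^6$, and let $Q=[-1,1]\times[0,1]\times\{|w|\le1\}$. On $Q$ we also use the coordinate $d=\operatorname{artanh}r\in[-\infty,\infty]$. Let $\chi_{a,a'}$ be a smooth nonincreasing function equal to $1$ to the left of $a$ and to $0$ to the right of $a'$. Put $\chi=\chi_{0.05,\,0.1}$. Such functions of $d$ extend to smooth functions of $r\in\RR$.

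Let $0<\varepsilon\le10^{-3}$. \emph{Step $t$} consists of the time-one flows of the following eight vector fields, in this order, with $\theta=\theta_t$. Variables that are not mentioned stay constant.
\begin{align*}
&\text{S1:}&\dot r&=b(\theta)(1-r^2),\quad\text{that is, }\dot d=b(\theta);\\
&\text{S2:}&\dot r&=-10E(\theta)\chi_{1/4,\,1/2}(\xi)\,r;\\
&\text{S3:}&\dot\xi&=10E(\theta)\chi(d)(1-\xi);\\
&\text{S4:}&\dot\xi&=-\kappa(\theta)\chi_{0.6,\,0.7}(d)\,\xi;\\
&\text{S5:}&\dot\zeta_j&=-4c_j(\zeta)\tanh\big((\zeta_j-\zeta_j^*)/\varepsilon\big),\quad 1\le j\le6;\\
&\text{S6, S7:}&\dot w&=-\tfrac\pi2A_0w,\quad\text{then}\quad\dot w=\tfrac\pi2A_\theta w;\\
&\text{S8:}&\dot w&=(1-|w|^2)\Big(e_1-\frac{2\operatorname{Re}w_1}{1+|w|^2}\,w\Big).
\end{align*}
Here $\zeta^*=(0,1,0,0,0,0)$, $c_2=\chi(d)(1-\chi_{1/2,\,3/4}(\xi))$, and $c_j=\chi(d)$ for $j\ne2$. Also $e_1=(1,0)\in\mathbb C^2$ and
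\[
A_\theta=\begin{pmatrix}0&-e^{2\pi i\theta}\\e^{-2\pi i\theta}&0\end{pmatrix}.
\]
Every stage maps $Q$ into itself, and we consider only orbits in $Q$.

A step is \emph{good} if $d\le0.05$ and $\xi\ge3/4$ when S5 begins. It is \emph{free} if $d\ge0.1$ at that moment, in which case S5 does nothing. Since $4\tanh1>3$, in a good step all $|\zeta_j-\zeta^*_j|$ are at most $\varepsilon$ after the first third of S5. For the same reason, $d\ge-0.01$ at the end of every step.

Apart from S1, only S2 and S5 change $d$, and both move it towards $0$. So \eqref{eq:bup} and \eqref{eq:blow} give, by induction, the following two bounds.
\vskip 1mm

\noindent\textbf{(U)} If $a\ge0$, and $d\le a$ at some moment after S1 in step $s$, then from that moment on $d\le a+\Psi^s_t$ after S1 in every step $t\ge s$.
\vskip 1mm

\noindent\textbf{(L)} Let $n_s\ge2N$ and $0\le k\le0.8n_s$. If $d\ge-0.01$ when step $s$ begins, and $\xi\ge1/2$ during S2 in steps $s,\dots,s+k$, then $d\ge0.98-k/n_s$ after S1 in step $s+k$. In particular, these steps are free.

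\begin{prop}\label{prop:kill}
Let $E(\theta_s)>0$ and $n_s<\infty$. Suppose that $d\le0.1$ at some moment after S1 in a step $s'\in[s,s+n_s/41]$. Then $\xi\le1/4$ at the end of some step in $(s',s+n_s]$.
\end{prop}

\begin{proof}
We use induction on the integer part of $n_s$. The intervals $[20q,40q]$ cover $[20q_0,\infty)$, so there is $q$ with $20q\le n_s\le40q$. Put $v=s+q>s'$, $m=n_v$ and $I=[v,v+0.7m]\subset[s+q,s+2q]$.

Suppose first that $E(\theta_t)\chi(d)>0$ during S3 in some step $t\in I$. By \eqref{eq:rare}, $n_t\le\sqrt{6n_s}$, so the induction hypothesis applies to $t$. Since $t+n_t\le s+n_s$, we are done.

Otherwise S3 does nothing on $I$. We claim that $\xi$ is then nonincreasing on $I$. A first increase would have to occur in S5, with $\xi>1/2$ and $d<0.1$. But then $\xi>1/2$ at all earlier moments of $I$, and the step is free by (L). This proves the claim.

By \eqref{eq:rare}, there are at least $0.1m\ge0.07\sqrt q$ steps $t\in[v+0.55m,v+0.7m]$ with $\Psi^v_t=0$. In each of them, (U) and \eqref{eq:gate} give $d\le0.1+\Psi^s_t\le0.55$, while \eqref{eq:kappa} gives $\kappa(\theta_t)\ge30q^{-1/2}$. So $\xi\le e^{-2}<1/4$ at the end of $I$.
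\end{proof}

Call step $s$ a \emph{restart} if $\xi\le1/4$ when it begins.

\begin{prop}\label{prop:control}
Let $s$ be a restart with $E(\theta_s)=1$, and let $0\le t-s\le n_s/41$. Then $\xi\ge0.999$ at the end of step $t$. Moreover, step $t$ is good if $\Psi^s_t<0.01$.
\end{prop}

\begin{proof}
After S2 and S3 in step $s$, we have $|r|\le e^{-10}$ and $\xi\ge1-e^{-10}$. By (U), $d\le0.01+\Psi^s_t$ in step $t$. We argue by induction on $t$, so that $\xi\ge0.999$ when S4 begins in step $t$. Only S4 can lower $\xi$, and it does so by less than $10^{-3}$. If $\Psi^s_t<0.01$, the step is therefore good, and S5 restores $\xi\ge1-\varepsilon$.

Now let $\Psi^s_t\ge0.01$. We show that S4 does nothing. Suppose that a pair $(s',q)$ gives a positive term in the supremum defining $\kappa(\theta_t)$. Put $v=s'+q\le t$, so that $\Psi^v_t<0.01$.

The case $s'=s$ is impossible, since it gives $t-s\ge q>n_s/41$. Suppose that $s'<s$. If $s<v$, then $s$ is open at $v$, contrary to \eqref{eq:gate}. If $s=v$, then $\Psi^v_t=\Psi^s_t\ge0.01$. If $s>v$, then $\Psi^v_t\ge\psi_{t-s}(\theta_s)>0.9$. Each possibility is contradictory, and hence $s'>s$. Since $t-s'\le2q<n_{s'}/9$, the bound (L) applied at $s'$ gives $d>0.7$ in step $t$. Thus S4 does nothing.
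\end{proof}

\begin{prop}\label{prop:freq}
{\rm(i)} There is $G>0$, independent of $\varepsilon$ and $\theta_0$, with the following property. If step $0$ is a restart, then at least $(k/G-1)/50$ of the first $k$ steps are good.

{\rm(ii)} Every forward orbit in $\TT\times Q$ has arbitrarily long runs of free steps.
\end{prop}

\begin{proof}
A \emph{cycle} is the interval from a restart $s$ up to, but not including, the next restart (or up to infinity, if there is none). Call it \emph{full} if $E(\theta_s)=1$. If S3 does nothing in step $s$, the cycle has length $1$. Otherwise $E(\theta_s)>0$, and the length is at most $n_s+1$ by Proposition \ref{prop:kill}. Together with \eqref{eq:nest}, this shows that, from the first restart on,
\begin{equation}\label{eq:full}
\text{each $t$ with $E(\theta_t)=1$ lies in a full cycle, whose start $s$ has $n_s\ge n_t$.}
\end{equation}

(i) By Proposition \ref{prop:control} and \eqref{eq:rare}, at least $1/50$ of the steps in any initial segment of a full cycle are good. The times $t$ with $E(\theta_t)=1$ have gaps bounded by a constant $G$. By \eqref{eq:full}, at least $k/G-1$ of the first $k$ steps lie in full cycles. This proves (i).

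(ii) Suppose that non-free steps occur with bounded gaps. Then Proposition \ref{prop:kill} applies to any $s\geq0$ with $n_s$ finite and large, so a restart occurs. By \eqref{eq:full}, for every $q$ there is a full cycle whose start $s$ has $n_s\ge100q$. Put $v=s+q$. By Proposition \ref{prop:control} and (L), all steps in $[v,v+0.8n_v]$ are free. Since $n_v\ge\sqrt{q/2}$, this is a contradiction for large $q$.
\end{proof}

\begin{prop}\label{prop:noaa}
The map of $\TT\times Q$ given by one step has no almost automorphic minimal set.
\end{prop}

\begin{proof}
Let $M$ be a minimal set. Being free is a closed condition on the initial state of a step. By Proposition \ref{prop:freq}(ii), some forward orbit in $M$ has only free steps. By minimality, all steps in $M$ are free. Hence $M$ factors onto a minimal set $M'$ of the map of $(\theta,w)$ defined by S6--S8.

Since $A_\theta^2=-I$, the stages S6 and S7 together multiply $w$ by $-A_\theta A_0=\operatorname{diag}(e^{2\pi i\theta},e^{-2\pi i\theta})$. Stage S8 fixes each point of the sphere $|w|=1$. In the coordinate $\tilde w=w/(1-|w|^2)$ on the open ball, S8 is the translation by $e_1$. So on the open ball $\tilde w_1\mapsto e^{2\pi i\theta}\tilde w_1+1$.

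These maps are isometries. If $M'$ lay in the open ball, the orbits starting from $\tilde w_1=0$ would therefore be bounded uniformly in $\theta_0$. But after $k$ steps such an orbit is at $\sum_{j=0}^{k-1}\lambda_je^{2\pi ij\theta_0}$, with constants $|\lambda_j|=1$. This function of $\theta_0$ has $L^2$-norm $\sqrt k$. Hence $M'$ lies in the sphere.

On $M'$, both $|w_1|$ and $|w_2|$ are constant, and one of them is nonzero. Through the argument of $w_1$ or of $\bar w_2$, the set $M'$ factors onto the skew shift $(\theta,\vartheta)\mapsto(\theta+\alpha,\vartheta+\theta)$ of $\TT^2$. The skew shift is minimal and distal but not equicontinuous, so it is not almost automorphic. Since factor maps preserve almost automorphic points, neither is $M$.
\end{proof}

\subsection*{The cooperative system}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Write $y=(y_1,y_2)\in\TT^2$ with $0\le y_1<1$, and put $\theta=y_2-\alpha y_1$. Choose smooth functions $\beta_1,\dots,\beta_8\ge0$ of integral $1$, with disjoint supports arranged in this order in $(0,1)$. Multiply the $k$-th field by $\beta_k(y_1)$, add the eight results, and cut off smoothly outside a neighborhood of $Q$. This gives a field $P(y,\zeta)$ which is continuous on $\TT^2\times\RR^6$, smooth in $\zeta$ and along the base flow, and compactly supported. Its time-one map on $\{y_1=0\}$ is one step.

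Differentiating the hyperbolic tangents in S5, we obtain
\[
D_\zeta P=\operatorname{diag}(a_1,\dots,a_6)+B,\qquad a_j=a_j(y,\zeta)\le0,\quad|B_{jk}|\le m_0,
\]
where $m_0$ does not depend on $\varepsilon$. On $Q$ we have $a_j=-4\beta_5c_j\varepsilon^{-1}\cosh^{-2}((\zeta_j-\zeta_j^*)/\varepsilon)$. The integral of $\max_ja_j$ over a good step is at most $-\frac{8}{3}\varepsilon^{-1}\cosh^{-2}1<-1/\varepsilon$. Put $\lambda=\max_ja_j+6(m_0+2)$. By Proposition \ref{prop:freq}(i), we can fix $\varepsilon$ so small that, for some $C_1$,
\begin{equation}\label{eq:rate}
\int_0^t\lambda\,ds\le C_1-t\qquad(t\ge0)
\end{equation}
along every solution starting in $Q$ with $y_1=0$ and $\xi\le1/4$.

We now add transversal variables, combining Smale's idea \cite{Sm76} with the familiar doubling of variables (see, e.g., \cite{ESS06}). Choose a smooth function $\sigma:\RR\to\RR$ with $0\le\sigma'\le1$ and $\sigma(s)=s$ near $0$, so small that $|\sigma|\,|\partial a_j/\partial\zeta_k|\le1$ everywhere. For $\eta\in\RR^6$, consider
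\begin{equation}\label{eq:lift}
\dot\zeta=P(y\cdot t,\zeta),\qquad\dot\eta_j=a_j(y\cdot t,\zeta)\,\sigma(\eta_j)+(m_0+2)\sum_{k=1}^6\eta_k .
\end{equation}
Let $A=\partial\dot\eta/\partial\eta$ and $D=\partial\dot\eta/\partial\zeta$, so that $|D_{jk}|\le1$. In the coordinates $x=(\eta+\zeta,\eta-\zeta)\in\RR^{12}$, the Jacobian of \eqref{eq:lift} is
\[
\frac12\begin{pmatrix}A+D+D_\zeta P&A-D-D_\zeta P\\A+D-D_\zeta P&A-D+D_\zeta P\end{pmatrix}.
\]
Since $a_j(\sigma'-1)\ge0$, all its off-diagonal entries are at least $\frac12$. Define $f$ by adding $-\Theta(x_i)$ to the $i$-th component, where $\Theta$ is smooth, vanishes on $[-3,3]$, and equals $s^3$ for large $|s|$. This does not change the off-diagonal entries. The resulting system is dissipative and satisfies (H1)--(H4) for the positive orthant.

Let $V$ be the open convex set given by $|r|<1$, $0<\xi<1/4$, $|w|<1$ and $\|\eta\|_\infty<\rho$. As long as $\sigma(\eta_j)=\eta_j$ and $|\eta_j|\le1$ for all $j$, a solution from $V$ obeys \eqref{eq:lift}, and the upper right derivative of $\|\eta\|_\infty$ is at most $\lambda\|\eta\|_\infty$. For small $\rho$, \eqref{eq:rate} shows that this lasts forever, and that $\|\eta(t)\|_\infty\le\rho\exp\int_0^t\lambda$. Likewise, a solution $(\zeta',\eta')$ of the variational equation satisfies
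\[
\|\zeta'(t)\|_\infty\le e^{\int_0^t\lambda}\|\zeta'(0)\|_\infty,\qquad
\|\eta'(t)\|_\infty\le e^{\int_0^t\lambda}\Big(\|\eta'(0)\|_\infty+C_2\rho\int_0^t\|\zeta'\|_\infty\,ds\Big)
\]
for a constant $C_2$. Together with \eqref{eq:rate} and the convexity of $V$, this proves (i).

For $x\in V$ and $y_1=0$, the set $\omega(x,y)$ lies in $\{\eta=0,\ \zeta\in Q\}$. If it contained an almost automorphic point, it would contain one with $y_1=0$. That point would be almost automorphic for the time-one map, contrary to Proposition \ref{prop:noaa}. This proves (ii). Finally, $\bigcup_{t>0}\Pi_t(V\times\{0\}\times\TT)$ is open and meets every fiber.
\end{proof}

We end with two remarks.

\begin{rmk}
Theorem \ref{thm:min} and the theorems of \cite{SY98,WY21} have different hypotheses. A linearly stable minimal set with zero principal exponent can be Lyapunov unstable, and those papers do not assume (H3). Conversely, Lyapunov stability of a set places no condition on the distance between two orbits inside it.
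\end{rmk}

\begin{rmk}
The equation in Theorem \ref{thm:ex} is $C^\infty$ in $(t,x)$ and quasi-periodic in the sense of Bohr, but we claim only continuity of $f$ across the flow lines of $\TT^2$. We do not know whether the same behavior occurs when $f$ is smooth on the torus, nor in which lowest dimension it occurs.
\end{rmk}

\end{document}
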